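\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemme}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rqs}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\boldsymbol{\alpha}}

\title{On the natural boundary of a multivariate Euler product of Igusa type:
a proof by winding numbers.\thanks{\textbf{Keywords:} Euler products in several
variables, natural boundary, winding number.
\textbf{Classif. math.:} 11M32, 11M41, 32D15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
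\maketitle

\begin{abstract}
We give a short, self-contained proof of Delabarre's theorem on the natural
boundary of the Euler products $\prod_p h(p^{-s_1},\dots,p^{-s_n},p^{-c})$.
A continuation across the boundary would force a winding number of a single
local factor to be constant, and we exhibit two points at which its values
differ. The non-degeneracy hypothesis of the original theorem is not needed.
The answer to the problem of Kurokawa and Ochiai follows.
\end{abstract}

\tableofcontents

\section{Introduction.}

This note concerns the natural boundary of the pseudo-uniform Euler products
$$
Z(s)=\prod_{p\ \mathrm{prime}}h\left(p^{-s_1},\dots,p^{-s_n},p^{-c}\right),
\qquad s=(s_1,\dots,s_n),
$$
in which $h$ is a polynomial with integer coefficients and constant term $1$,
and $c\neq0$ is fixed.

For $n=1$ the expected answer is a conjecture of Rudnick and du Sautoy
(\cite[1.4]{dSG}, \cite[1.11]{dSW}). It asserts that, after the cyclotomic
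factors of $h$ are removed, the half-plane reached by factoring out Riemann zeta
functions cannot be enlarged. Bhowmik and Schlage-Puchta \cite{BSP} showed that
in some cases no zeros or poles accumulate at the edge of that half-plane, so
that the classical method cannot decide the question.

That method goes back to Estermann \cite{Est}, who settled the case of
$\prod_p h(p^{-s})$, and to Dahlquist \cite{Dah}. In several variables, Bhowmik,
Essouabri and Lichtin \cite{BEL} continued $Z$ to a tube over a polyhedron. For
uniform products, those in which $p^{-c}$ does not occur, they proved that the
walls of the tube cannot all be pushed outwards unless $h$ is cyclotomic.
Delabarre then proved that no point of a non-degenerate face can be crossed,
first for uniform products \cite{Del1} and afterwards for pseudo-uniform ones
under a condition (H) on the exponents \cite{Del2}. The recent memoir \cite{CV}
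is devoted to Euler products attached to multivariate rational functions. We
have not had access to its text, and we claim no priority for the uniform case
of what follows.

The work \cite{Del2} was prompted by a question of Kurokawa and Ochiai
\cite{KO}, who asked for the domain of meromorphy of the global Igusa zeta
function
$$
Z^{\mathrm{ring}}(s;\Z[T,T^{-1}])=\sum_{m_1,\dots,m_n\geq1}
\frac{\varphi(m_1\cdots m_n)}{m_1^{s_1}\cdots m_n^{s_n}} .
$$

Our purpose is to give a simpler proof of the main theorem of \cite{Del2}. The
original proof, the only one known to us, restricts $Z$ to a line whose
direction satisfies parity conditions. It locates zeros of the local factors
with a Puiseux theorem for generalized polynomials from \cite{Del1}, and it
rules out cancellation with Baire's theorem and the prime number theorem with
remainder. We use none of these tools. Apart from elementary complex analysis
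and basic properties of $\zeta$, we need only the following classical facts.
\begin{itemize}
\item Germs of holomorphic functions at a point of $\C^n$ form a unique
factorization domain.
\item If all roots of a monic polynomial in $\Z[T]$ have modulus $1$, they are
roots of unity (Kronecker).
\item For $x\geq2$ there are $\gg x/\log x$ primes up to $x$ (Chebyshev), and
$\zeta$ has $O(x^2)$ zeros of modulus at most $x$.
\end{itemize}

\medskip
\textbf{Notation:}

Let $n\geq1$ and $c\in\R\setminus\{0\}$. The letter $p$ denotes a prime,
$\N=\{0,1,2,\dots\}$, $\one=(1,\dots,1)\in\R^n$, and $\|\beta\|$ is the sum of
the entries of a vector $\beta$ with entries in $\N$. For $\lambda\in\R^{n+1}$
we write $\lambda'\in\R^n$ for the vector of its first $n$ entries, and
$$
L_\lambda(s)=\lambda\cdot(s,c)=\lambda'\cdot s+c\lambda_{n+1}\qquad(s\in\C^n).
$$
We fix
$$
h(\X)=1+\sum_{j=1}^r a_j\X^{\alpha_j}\in\Z[X_1,\dots,X_{n+1}],
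$$
with $r\geq1$, nonzero coefficients $a_j$ and distinct exponents
$\alpha_j\in\N^{n+1}$. As in \cite{Del2}, we assume $\alpha_j'\neq0$ for all
$j$. The local factor of $Z$ at $p$ is
$$
h_p(s)=1+\sum_{j=1}^r a_j\,p^{-L_{\alpha_j}(s)} .
$$
For $\beta\in\N^r$ we put $\ba\beta=\sum_j\beta_j\alpha_j$. Note that
$(\ba\beta)'\in\N^n\setminus\{0\}$ when $\beta\neq0$.

\begin{rqs}
The proof runs as follows. If $Z$ crosses a face, then near a suitable point of
the face, and for large $p$, the zeros of $h_p$ on the inner side form complex
hyperplanes parallel to the face (Lemma \ref{flat}). Such zeros cannot change
the winding number of $h_p$ along a path parallel to them. This winding number
is therefore constant. But it can be read off from the dominant term of $h_p$,
and the dominant term varies from point to point (Lemma \ref{wind}).

Several ingredients are borrowed. Lemma \ref{cont} is the factorization of
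Estermann and Dahlquist, in the form given in \cite{BEL}, and Lemma \ref{count}
is Estermann's counting argument. From \cite{Del2} we take the grouping of
exponents in \eqref{dec}, the index we call $k(\xi)$, the passage to a generic
point, and the use of linear independence of exponentials against
cancellation. The winding number is a local form of the order of a component of
the complement of an amoeba \cite{FPT}. The simplification comes from combining
it with Lemma \ref{flat}.
\end{rqs}

\begin{defi}
A \emph{cyclotomic factor} of $h$ is a divisor of the form
$\Phi_d(\X^\lambda)$, where $\Phi_d$ is the $d$-th cyclotomic polynomial and
$\lambda\in\N^{n+1}\setminus\{0\}$.
\end{defi}

Since $\Phi_d(T)=\pm\prod_{m\mid d}(1-T^m)^{\mu(d/m)}$, a polynomial without
cyclotomic factors in the sense of \cite{Del2} has none in this sense.

\begin{defi}
For real $\delta$, let
\begin{align*}
\W(\delta)&=\{z\in\C^{n+1}:\Re(\alpha_j\cdot z)>\delta\text{ for all }j\},\\
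\W_c(\delta)&=\{s\in\C^{n}:\Re L_{\alpha_j}(s)>\delta\text{ for all }j\}.
\end{align*}
\end{defi}

\section{Statements of main results.}

The set $\overline{\W(0)}$ is the tube over a polyhedral cone. Its boundary is
the union of its closed faces of real codimension one, which we simply call
\emph{faces}. Each of them can be written as
$$
\F(e)=\{z\in\overline{\W(0)}:\Re(e\cdot z)=0\},
$$
where $e\in\N^{n+1}$ has coprime entries and some $\alpha_j$ is a multiple of
$e$. These are the faces treated in \cite{Del2}; see the beginning of \S3.2
there. We put
$$
\F_c(e)=\{s\in\C^n:(s,c)\in\F(e)\}\subseteq\partial\W_c(0).
$$

Given a face $\F(e)$, sort $0,\alpha_1,\dots,\alpha_r$ into classes modulo
$\Z e$, and let $b_0=0,b_1,\dots,b_K$ be the smallest members of the classes.
Then
\begin{equation}\label{dec}
h(\X)=\sum_{k=0}^K\X^{b_k}R_k(\X^e),\qquad
R_k\in\Z[T],\quad R_0(0)=1,\quad\deg R_0\geq1 .
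\end{equation}
As $e$ has coprime entries, $b_k-b_l\notin\R e$ for $k\neq l$.

\begin{defi}
A point of $\partial\W_c(0)$ is \emph{singular} if there is no open ball $\B$
centered at it which carries a meromorphic function equal to $Z$ on
$\B\cap\W_c(0)$.
\end{defi}

\begin{theo}\label{main}
The product $Z$ is absolutely convergent on $\W_c(1)$ and extends
meromorphically to $\W_c(0)$. Suppose that $h$ has no cyclotomic factor, and let
$\F(e)$ be a face such that
\begin{equation}\tag{H}
\alpha_j\notin\Q e\ \Longrightarrow\ \alpha_j'\notin\Q e'
\qquad(1\leq j\leq r).
\end{equation}
Then every point of $\F_c(e)$ is singular.
\end{theo}

This contains \cite[Theorem 1]{Del2}, where it is also assumed that $c$ is an
integer, that the $\alpha_j'$ have rank greater than $1$, and that the face is
non-degenerate, meaning that $R_0$ has only simple roots. If $h$ does not
involve $X_{n+1}$, then (H) holds for every face, so uniform products are
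covered as well.

The same lemmas give the other two theorems of \cite{Del2}.

\begin{theo}\label{weak}
Suppose that $\alpha_1',\dots,\alpha_r'$ have rank greater than $1$. Let $\F(e)$
be a face with $\F_c(e)\neq\emptyset$, and suppose that $R_0$ and $R_k$ have no
common root whenever $b_k'\notin\Q e'$. Then $\F_c(e)$ has a nonempty relatively
open subset consisting of singular points. In particular, there is no
$\delta<0$ for which $Z$ extends meromorphically to $\W_c(\delta)$.
\end{theo}

The condition $\F_c(e)\neq\emptyset$ is tacit in \cite[Theorem 2]{Del2}, whose
proof starts from a point of this set.

\begin{theo}\label{igusa}
For $n\geq2$, the function $Z^{\mathrm{ring}}(s;\Z[T,T^{-1}])$ extends
meromorphically to
$$
\mathcal{M}=\Big\{s\in\C^n:\sum_{i\in I}\Re s_i>\#I-1
\text{ for all nonempty }I\subseteq\{1,\dots,n\}\Big\},
$$
and across no point of $\partial\mathcal{M}$.
\end{theo}

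\section{Proof of Theorem \ref{main}.}

\subsection{Meromorphic continuation of $Z$.}

\begin{lemme}\label{cont}
The product $Z$ is absolutely convergent on $\W_c(1)$ and extends
meromorphically to $\W_c(0)$. There are integers $\gamma(\beta)$,
$\beta\in\N^r\setminus\{0\}$, such that for each integer $N\geq1$ and each prime
$p$,
\begin{equation}\label{fact}
Z(s)=h_p(s)\,G_{N,p}(s)\prod_{0<\|\beta\|<N}
\zeta\big(L_{\ba\beta}(s)\big)^{\gamma(\beta)}\qquad\text{on }\W_c(1/N),
\end{equation}
where $G_{N,p}$ is holomorphic on $\W_c(1/N)$.
\end{lemme}

\begin{proof}
We construct power series $E_N\in\Z[[Y_1,\dots,Y_r]]$, convergent on the open
unit polydisc, such that $E_N-1$ has no term of degree less than $N$. Start with
$E_1=1+\sum_ja_jY_j$. Given $E_N$, let $\gamma(\beta)$ be its coefficient of
$Y^\beta$ for $\|\beta\|=N$, and take
$$
E_{N+1}=E_N\prod_{\|\beta\|=N}(1-Y^\beta)^{\gamma(\beta)} .
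$$
Substituting $Y_j=p^{-L_{\alpha_j}(s)}$ in $E_N$ gives the function
$$
E_{N,p}(s)=h_p(s)\prod_{0<\|\beta\|<N}
\big(1-p^{-L_{\ba\beta}(s)}\big)^{\gamma(\beta)} .
$$
On a compact subset of $\W_c(1/N)$ it is $1+O(p^{-1-\varepsilon})$ for some
$\varepsilon>0$. So $\prod_pE_{N,p}$ converges absolutely and locally uniformly
on $\W_c(1/N)$. For $N=1$ this product is $Z$. For every $N$, the Euler product
of $\zeta$ gives
$$
Z=\prod_pE_{N,p}\prod_{0<\|\beta\|<N}\zeta(L_{\ba\beta})^{\gamma(\beta)}
$$
on $\W_c(1)$, and the right side is meromorphic on $\W_c(1/N)$. These convex
sets increase to $\W_c(0)$. Separating the factor $h_p$ gives \eqref{fact}.
\end{proof}

\subsection{The natural boundary of $Z$.}

Fix a face $\F(e)$ and the decomposition \eqref{dec}. Condition (H) will not be
used until the last line of the proof.

Let $\xi$ be a root of $R_0$ of least modulus. The reciprocals of the roots of
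$R_0$ are the roots of a monic polynomial in $\Z[T]$, and their product is a
nonzero integer. Hence $0<|\xi|\leq1$. If $|\xi|=1$, then all the roots have
modulus $1$, and $\xi$ is a root of unity by Kronecker's theorem.

On the real hyperplane $\Pi=\{s\in\C^n:\Re L_e(s)=0\}$ consider the functions
$\ell_k=\Re L_{b_k}$. Then $\ell_0=0$ and
$$
\F_c(e)=\{s\in\Pi:\ell_k(s)\geq0\text{ for all }k\}.
$$
Call $s\in\F_c(e)$ \emph{generic} if $\ell_0(s),\dots,\ell_K(s)$ are distinct.
At such a point $\ell_k(s)>0$ for $k\geq1$, so the generic points form an open
subset of $\Pi$.

\begin{defi}\label{regular}
Let $\B$ be an open ball centered at a generic point, and put
$\B^+=\{s\in\B:\Re L_e(s)>0\}$. We call $\B$ \emph{regular} if
\begin{enumerate}
\item[(i)] there is $\eta>0$ such that $\Re L_{\alpha_j}\geq\eta$ on $\B$
whenever $\alpha_j\notin\Q e$, so that $\B^+=\B\cap\W_c(0)$;
\item[(ii)] $Z$ is holomorphic and has no zero on $\B^+$.
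\end{enumerate}
\end{defi}

\begin{lemme}\label{ball}
Every neighbourhood of a non-singular point $s\in\F_c(e)$ contains a regular
ball.
\end{lemme}

\begin{proof}
The face $\F(e)$ is convex and has nonempty interior in the hyperplane
$\Re(e\cdot z)=0$, and the forms $\Re(b_k\cdot z)$ are distinct on this
hyperplane. So there are points $z\in\F(e)$ arbitrarily close to $(s,c)$ at
which these forms take distinct values. Multiply such a $z$ by the positive
number $c/\Re z_{n+1}$ and drop the last coordinate. This gives generic points
arbitrarily close to $s$.

On a small ball around $s$, the extension of $Z$ is a quotient $f/g$ of
holomorphic functions. We have $fg\not\equiv0$, since $Z(x\one)\to1$ as
$x\to+\infty$. A nonzero holomorphic function cannot vanish on a nonempty open
subset of a real hyperplane. Hence $fg\neq0$ at some generic point near $s$, and
every sufficiently small ball centered there is regular.
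\end{proof}

\emph{In the next three lemmas, $\B$ is a regular ball with center $s^0$.}

Let $0<|T|\leq1$. Since $L_e(s^0)$ is purely imaginary, the solutions $t\in\C$
of $p^{-L_e(s^0+t\one)}=T$ have real part $-\log|T|/(\|e'\|\log p)$ and form a
progression of step $2\pi i/(\|e'\|\log p)$. Take a solution of least modulus
and put $s_p(T)=s^0+t\one$. Thus
\begin{equation}\label{points}
p^{-L_e(s_p(T))}=T,\qquad
\Re L_e(s_p(T))=\frac{-\log|T|}{\log p}\geq0,\qquad
s_p(T)=s^0+O_T\Big(\frac1{\log p}\Big).
\end{equation}

\begin{lemme}\label{count}
If $h$ has no cyclotomic factor, then $R_k(\xi)\neq0$ for some $k$.
\end{lemme}

\begin{proof}
Suppose that every $R_k$ vanishes at $\xi$. If $\xi$ were a primitive $d$-th
root of unity, $\Phi_d(\X^e)$ would divide $h$. So $|\xi|<1$. For large $p$ the
point $s_p=s_p(\xi)$ then lies in $\B^+$, and $h_p(s_p)=0$ by \eqref{dec}. As
$Z(s_p)\neq0$, formula \eqref{fact} provides $\beta\neq0$ such that
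$$
\rho=L_{\ba\beta}(s_p)=\sum_j\beta_jL_{\alpha_j}(s_p)
$$
is a zero or the pole of $\zeta$. We have $\Re\rho\leq1$, while
$\Re L_{\alpha_j}(s_p)\gg1/\log p$ for all $j$, by \eqref{points} and (i). Hence
$\|\beta\|\ll\log p$, and so $|\rho|\ll\log p$. The large primes $p\leq x$ thus
give rise to only $O((\log x)^{r+2})$ pairs $(\beta,\rho)$.

On the other hand $(\beta,\rho)$ determines $s_p$, because $L_{\ba\beta}$ is
injective on the line $s^0+\C\one$. In turn $s_p$ determines $p$, by the second
relation of \eqref{points}. This contradicts Chebyshev's bound.
\end{proof}

For $v\in\R^n$ we write $\partial_v=\sum_iv_i\,\partial/\partial s_i$.

\begin{lemme}\label{flat}
If $e'\cdot v=0$ and $p^\eta>\sum_j|a_j|$, then the meromorphic function
$\partial_vh_p/h_p$ is holomorphic on $\B^+$.
\end{lemme}

\begin{proof}
Fix $s\in\B^+$ and work with germs at $z=0\in\C^n$. The germ $Z(s+z)$ is a unit.
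For $\lambda=\ba\beta$, the germ
$\zeta(L_\lambda(s+z))=\zeta(L_\lambda(s)+\lambda'\cdot z)$ is a unit times an
integer power of the linear form $\lambda'\cdot z$. By \eqref{fact}, the germ
$h_p(s+z)$ divides a product of such forms. Nonzero linear forms are
irreducible, so by unique factorization $h_p(s+z)$ is itself a unit times a
product of such forms.

Let $\lambda'\cdot z$ be one of these factors. Then
$$
h_p(s+z)=1+\sum_ja_j\,p^{-L_{\alpha_j}(s)}\,p^{-\alpha_j'\cdot z}
$$
vanishes near $0$ on $V=\{z\in\C^n:\lambda'\cdot z=0\}$, and hence on all of
$V$. The functions $z\mapsto p^{-\alpha_j'\cdot z}$ are characters of $V$,
trivial exactly when $\alpha_j'\in\Q\lambda'$. Distinct characters are linearly
independent, so
$$
1+\sum_{j:\ \alpha_j'\in\Q\lambda'}a_j\,p^{-L_{\alpha_j}(s)}=0 .
$$
If $\lambda'\notin\Q e'$, no $\alpha_j$ in this sum belongs to $\Q e$. By (i) the
sum then has modulus at most $p^{-\eta}\sum_j|a_j|<1$, which is impossible.

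Therefore $h_p(s+z)=u(z)\,(e'\cdot z)^m$, with $u$ a unit and $m\geq0$. Since
$e'\cdot v=0$, the logarithmic derivative of this germ along $v$ is
$\partial_vu/u$, which is holomorphic.
\end{proof}

If $T$ is not a common root of $R_0,\dots,R_K$, let $k(T)$ be the index which
minimizes $\ell_k(s^0)$ among the $k$ with $R_k(T)\neq0$. It is unique because
$s^0$ is generic. Note that $k(T)=0$ if and only if $R_0(T)\neq0$.

\begin{lemme}\label{wind}
If $0<|T|\leq1$ and $T$ is not a common root of $R_0,\dots,R_K$, then
$b_{k(T)}'\in\Q e'$.
\end{lemme}

\begin{proof}
Let $v\in\Z^n$ satisfy $e'\cdot v=0$. It suffices to show that
$b_{k(T)}'\cdot v=0$. To each $s\in\C^n$ attach the closed curve
\begin{equation}\label{loop}
\theta\longmapsto h_p\Big(s-\frac{i\theta v}{\log p}\Big)
=\sum_{k=0}^KR_k\big(p^{-L_e(s)}\big)\,p^{-L_{b_k}(s)}
\exp(i\theta\,b_k'\cdot v),\qquad0\leq\theta\leq2\pi .
\end{equation}
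Let $\B_1$ be the ball with center $s^0$ and half the radius of $\B$. If $p$ is
large and $s\in\B_1^+$, all the points $s-i\theta v/\log p$ lie in $\B^+$. By
Lemma \ref{flat}, the function
$$
\nu_p(s)=\frac{-1}{2\pi\log p}\int_0^{2\pi}
\frac{\partial_vh_p}{h_p}\Big(s-\frac{i\theta v}{\log p}\Big)\,d\theta
$$
is then holomorphic on the convex set $\B_1^+$. Whenever the curve \eqref{loop}
avoids $0$, its winding number about $0$ is $\nu_p(s)$.

At $s=s_p(T)$, the $k$-th term of \eqref{loop} has modulus
$\asymp|R_k(T)|\,p^{-\ell_k(s^0)}$, by \eqref{points}. So for large $p$ the
modulus of the term of index $k(T)$ exceeds the sum of the moduli of the other
terms. This inequality persists on a neighbourhood of $s_p(T)$, and there the
curve has winding number $b_{k(T)}'\cdot v$. The neighbourhood meets $\B_1^+$,
since $s_p(T)\in\B_1$ and $\Re L_e(s_p(T))\geq0$. By the identity theorem,
$$
\nu_p\equiv b_{k(T)}'\cdot v\quad\text{on }\B_1^+,
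\quad\text{for all large }p .
$$
The same reasoning applies with $\xi/2$ in place of $T$. As $R_0(\xi/2)\neq0$,
it gives $\nu_p\equiv b_0'\cdot v=0$ for all large $p$. Hence
$b_{k(T)}'\cdot v=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that some point of $\F_c(e)$ is not singular, and take a regular ball by
Lemma \ref{ball}. The index $k=k(\xi)$ is defined by Lemma \ref{count}, and
$k\neq0$ because $R_0(\xi)=0$. Thus $b_k$ is one of the $\alpha_j$, and
$b_k\notin\Q e$. But $b_k'\in\Q e'$ by Lemma \ref{wind}, contrary to (H).
\end{proof}

\section{Proof of Theorem \ref{weak}.}

Following \cite[\S4]{Del2}, we work close to an edge of the face. The set
$J=\{k:b_k'\notin\Q e'\}$ is nonempty by the assumption on the rank. For
$k\in J$, the affine function $\ell_k$ is not constant on $\Pi$. For
$k\notin J\cup\{0\}$ it is constant, and the constant is positive, because the
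nonempty set $\F_c(e)$ contains generic points (see the first paragraph of the
proof of Lemma \ref{ball}). Choose $\varepsilon>0$ smaller than all these
constants.

The continuous function $\min_{k\in J}\ell_k$ takes both positive and negative
values on $\Pi$. Hence
$$
U=\Big\{s\in\Pi:0<\min_{k\in J}\ell_k(s)<\varepsilon\Big\}
$$
is a nonempty open subset of $\Pi$, contained in $\F_c(e)$. If a point of $U$
were not singular, Lemma \ref{ball} would give a regular ball with center in
$U$. We have $R_0(\xi)=0$, so $R_k(\xi)\neq0$ for every $k\in J$ by hypothesis.
The choice of $\varepsilon$ then forces $k(\xi)\in J$, contrary to Lemma
\ref{wind}. Thus all points of $U$ are singular. Finally, $U$ lies in the open
set $\W_c(\delta)$ for every $\delta<0$. \qed

\section{Proof of Theorem \ref{igusa}.}

We use the Euler product computed in \cite[\S5]{Del2}. Let $\Re s_i>2$ for all
$i$, and put $x_i=p^{1-s_i}$. Since $\varphi(p^m)=(1-p^{-1})p^m$ for $m\geq1$,
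the factor of $Z^{\mathrm{ring}}$ at $p$ is
$$
1+(1-p^{-1})\Big(\prod_{i=1}^n\frac1{1-x_i}-1\Big)
=\frac{h(x_1,\dots,x_n,p^{-1})}{\prod_{i=1}^n(1-x_i)},
$$
where
$$
h(\X)=1+X_{n+1}\Big(\prod_{i=1}^n(1-X_i)-1\Big).
$$
Taking $c=1$, we obtain
$Z^{\mathrm{ring}}(s;\Z[T,T^{-1}])=Z(s-\one)\prod_i\zeta(s_i-1)$. The zeta
factors are nonzero meromorphic functions on $\C^n$, so they have no effect on
meromorphic continuation.

The nonzero exponents of $h$ are the vectors $(\one_I,1)$, where $\one_I$ is the
indicator vector of a nonempty set $I\subseteq\{1,\dots,n\}$. Hence
$\mathcal{M}=\one+\W_1(0)$. No two of the $\one_I$ are proportional, so every
face satisfies (H). The polynomial $h$ is irreducible, since it has degree one
in $X_{n+1}$ and equals $1$ at $X_{n+1}=0$. For $n\geq2$ it is not a polynomial
in a single monomial, so it has no cyclotomic factor. Every point of
$\partial\W_1(0)$ belongs to $\F_1(e)$ for some face $\F(e)$, and is therefore
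singular by Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BEL} G. Bhowmik, D. Essouabri and B. Lichtin,
\emph{Meromorphic continuation of multivariable Euler products},
Forum Math. \textbf{19} (2007), 1111--1139; arXiv:math/0502508.

\bibitem{BSP} G. Bhowmik and J.-C. Schlage-Puchta,
\emph{Essential singularities of Euler products}, arXiv:1001.1891.

\bibitem{CV} A. Chadozeau and O. Vel\'asquez Casta\~n\'on,
\emph{Euler products associated to multivariate rational functions: maximal
domain of meromorphy, zeros and poles}, Dissertationes Math., online first
(2026).

\bibitem{Dah} G. Dahlquist,
\emph{On the analytic continuation of Eulerian products},
Ark. Mat. \textbf{1} (1952), 533--554.

\bibitem{Del1} L. Delabarre,
\emph{Extension of Estermann's theorem to Euler products associated to a
multivariate polynomial}, Bull. Soc. Math. France \textbf{141} (2013),
225--265; arXiv:1001.3838.

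\bibitem{Del2} L. Delabarre,
\emph{On the domain of meromorphy of a multivariate Euler product of Igusa
type}, Forum Math. (2015), doi:10.1515/forum-2011-0092; arXiv:1004.0360.
Numbering refers to the arXiv text.

\bibitem{dSG} M. du Sautoy and F. Grunewald,
\emph{Zeta functions of groups: zeros and friendly ghosts},
Amer. J. Math. \textbf{124} (2002), 1--48.

\bibitem{dSW} M. du Sautoy and L. Woodward,
\emph{Zeta functions of groups and rings},
Lecture Notes in Math. \textbf{1925}, Springer, 2008.

\bibitem{Est} T. Estermann,
\emph{On certain functions represented by Dirichlet series},
Proc. London Math. Soc. (2) \textbf{27} (1928), 435--448.

\bibitem{FPT} M. Forsberg, M. Passare and A. Tsikh,
\emph{Laurent determinants and arrangements of hyperplane amoebas},
Adv. Math. \textbf{151} (2000), 45--70.

\bibitem{KO} N. Kurokawa and H. Ochiai,
\emph{A multivariable Euler product of Igusa type and its applications},
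J. Number Theory \textbf{129} (2009), 1919--1930.

\end{thebibliography}

\end{document}
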